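# Equality of the definitions of Brakke flow for critical drifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lahiri proved that the five usual definitions of Brakke flow agree when the drift is continuous. We extend this to an optimal class of drifts that may be discontinuous and unbounded. For $n$-dimensional flows of locally bounded mass in $\mathbb R^{n+k}$, the definitions agree for all drifts in $C_tW^{1,p}_x$ if and only if $p>k$ and $p\ge\max\{(n+k)/2,\,4/3\}$. We also determine what survives for arbitrary square-integrable drifts, and show that the equivalence fails for real multiplicities even without drift. The main tool is a trace inequality on varifolds that needs no density bound. It also gives existence of flows with scaling-critical drift in every dimension $n\ge2$.

## 1. Introduction

### Setting

Let $n,k\ge1$ and $d=n+k$. Let $U\subset\mathbb R^d$ be open, $I$ a compact interval, $(\mu_t)_{t\in I}$ a family of Radon measures on $U$, and $u:I\times U\to\mathbb R^d$ a Borel field, the *drift*. The letter $K$ always denotes a compact subset of $U$.

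A *test function* is a nonnegative $\phi\in C^2_c(U)$, and $\Omega_\phi=\{\phi>0\}$. A Radon measure $\mu$ is *$\phi$-regular* if, in $\Omega_\phi$, it is the weight of an integral $n$-varifold with generalized mean curvature $H$ and $\int\phi|H|^2d\mu<\infty$. We write $S$ for the projection onto the tangent plane. If $\mu$ is $\phi$-regular and $\int\phi|f|^2d\mu<\infty$, put
$$\mathscr B(\mu,\phi,f)=\int_{\Omega_\phi}(S^\perp\nabla\phi-\phi H)\cdot(H+S^\perp f)\,d\mu .$$
Otherwise put $\mathscr B=-\infty$. Replacing "integral" by "rectifiable" gives Ilmanen's variation for real multiplicities, which we denote by $\mathscr B^{\mathbb R}$.

The integrability conditions carry the weight $\phi$, as in [Br, Il, LW]. In [La] they are written without it, but the semicontinuity argument there yields the weighted bound, and we read it that way.

A *time-dependent test function* on an interval $J\subset I$ is a nonnegative $\phi\in C^1(J;C^2)$ with all $\phi_t$ supported in one $K$. Put
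$$\beta_\phi(t)=\mathscr B(\mu_t,\phi_t,u_t)+\mu_t(\dot\phi_t),$$
and let $\overline D$ be the two-sided upper derivative. The five definitions of [La] are as follows.

- **(B1)** $\overline D\mu_t(\phi)|_{t=s}\le\mathscr B(\mu_s,\phi,u_s)$ for all $s\in I$ and all test functions.
- **(B2)** $\overline D\mu_t(\phi_t)|_{t=s}\le\beta_\phi(s)$ for all $s\in I$ and all time-dependent test functions on $I$.
- **(B3)** The assertion of (B4) holds whenever $\sup_{[a,b]}\beta_\phi<\infty$.
- **(B4)** For every time-dependent test function on any $[a,b]\subset I$, we have $\beta_\phi\in L^1(a,b)$ and $\mu_b(\phi_b)-\mu_a(\phi_a)\le\int_a^b\beta_\phi\,dt$.
- **(B5)** The assertion of (B4) holds for time-independent $\phi$.

We also use the mass bound

- **(M)** $\sup_{t\in I}\mu_t(K)<\infty$ for every $K$.

### Previous results

Lahiri [La] proved that (B1)–(B5) are equivalent if $u$ is continuous and the variation satisfies an upper continuity axiom. He checks the axiom for $\mathscr B$, following Ilmanen [Il]. He also proved (B1)⇒(B2) and (B3)⇒(B4) when $u_t$ is locally bounded in $L^\infty(\mu_t)$ or $L^2(\mu_t)$, uniformly in $t$. For $u=0$, Liu and Workman [LW] repaired a gap in the semicontinuity proof and added an equivalent distributional definition; see also [AS]. I know of no equivalence of the pointwise and integral definitions for discontinuous drifts.

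The existence theory, however, concerns Sobolev drifts, and it produces the integral inequality. For $k=1$ it covers the subcritical classes $L^\gamma_tW^{1,p}_x$ with $\gamma>2$ and $d/p+2/\gamma<2$, where $p\ge4/3$ if $d=2$ [LST, TT]. A critical class has been treated for planar curves [LT, Ta], by an argument particular to $n=1$.

### New results

Let $\mathcal H^n_\infty(A)=\inf\{\sum r_i^n: A\subset\bigcup B_{r_i}(x_i)\}$ be the Hausdorff content. For $q\ge1$ define the Choquet quasinorm
$$\|f\|_{q,A}=\Big(\int_0^\infty q\tau^{q-1}\,\mathcal H^n_\infty(A\cap\{|f|>\tau\})\,d\tau\Big)^{1/q},$$
omitting $A$ when $A=\mathbb R^d$. We write $u\in\mathcal C_q$ if, for every $K$ and $\varepsilon>0$, there is a continuous field $v$ on $I\times U$ with $\sup_t\|u_t-v_t\|_{q,K}\le\varepsilon$. Throughout,
$$m=\max\{n,2\}.$$
For $n\ge2$, the quantity $\|\cdot\|_m$ is invariant under the natural scaling $f\mapsto\lambda f(\lambda\,\cdot)$ of a drift.

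**Theorem A.** *Let $u\in\mathcal C_m$.*

1. *Under (M), the conditions (B1)–(B5) are equivalent.*
2. *Each of (B4), (B5) implies (M). If $u$ is locally bounded, so does each of (B1)–(B3).*

*Statement 1 is false for $\mathcal C_q$ for every $q\in[1,m)$.*

Continuous drifts lie in $\mathcal C_m$ and are locally bounded, so Theorem A contains Lahiri's theorem for $\mathscr B$. Sobolev fields are always identified with their precise representatives.

**Theorem B.** *Let $1\le p<\infty$. The conditions (B1)–(B5) are equivalent for all $U$ and $I$, all $u\in C(I;W^{1,p}_{\rm loc}(U))$, and all families satisfying (M), if and only if*
$$p>k\qquad\text{and}\qquad p\ge\max\{d/2,\ 4/3\}.$$
*For locally bounded drifts in this class, $p>k$ suffices and (M) need not be assumed.*

In this scale Lahiri's theorem covers $p>d$. For surfaces in $\mathbb R^3$, for example, the range improves from $p>3$ to the sharp range $p\ge3/2$.

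The next theorem assumes no continuity of the drift and no upper continuity of the variation. Its only hypothesis is the following, which holds if $u$ is locally bounded or locally in $L^2(d\mu_t\,dt)$.

- **(L)** For every $K$ there are $\Lambda\ge0$ and $g\in L^1(I)$ with $\int_K(|u_t|-\Lambda)_+^2\,d\mu_t\le g(t)$ for a.e. $t$.

**Theorem C.** *Assume (L), and use either $\mathscr B$ or $\mathscr B^{\mathbb R}$. Then*
$$\text{(B1)}\Leftrightarrow\text{(B2)}\Rightarrow\text{(B4)}\Leftrightarrow\text{(B5)}\Rightarrow\text{(M)}.$$
*If (B5) holds, then the inequalities in (B1) and (B2) hold for all $\phi$ at every $s$ outside a single null set. Every null set in the interior of $I$ lies in the exceptional set of some flow with bounded drift.*

**Theorem D.** *Use $\mathscr B^{\mathbb R}$. If $u$ is continuous, then (B5) implies the inequalities in (B1) and (B2) at every $s$ at which $\mu_s$ is rectifiable. However, for all $n,k$ there is a family satisfying (B5) with $u=0$ such that no modification of it on a null set of times satisfies (B1).*

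Thus upper continuity cannot be dropped from Lahiri's theorem, even for Ilmanen's variation. Finally, flows with critical drift exist.

**Theorem E.** *Let $k=1$, $n\ge2$, $U=\mathbb R^d$ and $I=[0,T]$. Suppose that*

- *(i) $u\in C(I;W^{1,d/2}(\mathbb R^d))$, or*
- *(ii) $u\in L^\gamma(I;W^{1,p}(\mathbb R^d))$ with $d/2<p<d$ and $d/p+2/\gamma=2$.*

*Let $E_0$ be a nonempty bounded open set with $C^1$ boundary. Then there are a family $(\mu_t)$ satisfying (B4), with $\mu_0=\mathcal H^n\llcorner\partial E_0$, and sets $E_t$ with*
$$|\nabla1_{E_t}|\le\mu_t,\qquad |E_t\triangle E_s|\le C|t-s|^{1/2}\qquad(s,t\in I).$$
*In particular the flow does not vanish instantly. In case (i), all of (B1)–(B5) hold.*

There are two limitations. We treat the two standard variations, not Lahiri's axiomatic ones. Also, for unbounded $u\in\mathcal C_m$ we do not show that (B1), (B2) or (B3) alone implies (M). The bound (M) is part of the definition of a flow with rough drift in [KT, TT].

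## 2. Preliminaries

Sections 2 and 3 apply to both variations, with "$\phi$-regular" understood accordingly.

Extend test functions by zero. Let $\|\phi\|_{C^2}$ be the largest of the suprema of $\phi$, $|\nabla\phi|$ and the operator norm of $\nabla^2\phi$. Taylor's formula gives
$$|\nabla\phi|^2\le2\|\phi\|_{C^2}\,\phi. \tag{2.1}$$
For $\phi$-regular $\mu$ put
$$W=\int\phi|H|^2d\mu,\qquad N=\|\phi\|_{C^2}\,\mu(\Omega_\phi).$$
If $\mathscr B(\mu,\phi,f)$ is finite, Young's inequality and (2.1) give
$$\mathscr B(\mu,\phi,f)\le-\tfrac34W+3\int\phi|f|^2d\mu+5N. \tag{2.2}$$

Fix a smooth nondecreasing $\zeta$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. For $\phi$-regular $\mu$, the formula
$$\int_{\Omega_\phi}\operatorname{div}_SX\,d\mu=-\int_{\Omega_\phi}H\cdot X\,d\mu$$
holds for every $X\in C^1(\mathbb R^d;\mathbb R^d)$ with $|X|\le C\sqrt\phi$. To see this, test with $\zeta(j\phi)X$ and let $j\to\infty$. The extra term $j\zeta'(j\phi)S\nabla\phi\cdot X$ is bounded by (2.1) and tends to zero pointwise.

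This has two consequences. First, $\phi\mu$ has mean curvature $H+S\nabla\phi/\phi$ in all of $\mathbb R^d$. Second, taking $X=\nabla\phi$ and completing the square gives, whenever $\mathscr B$ is finite,
$$\mathscr B(\mu,\phi,f)=-\int_{\Omega_\phi}\phi|H+Y|^2d\mu+\int_{\Omega_\phi}Q\,d\mu, \tag{2.3}$$
where
$$Y=\frac{S\nabla\phi}{2\phi}+\frac{S^\perp f}2,\qquad Q=\frac{|S\nabla\phi|^2}{4\phi}-S\cdot\nabla^2\phi+\frac\phi4|S^\perp f|^2+S^\perp\nabla\phi\cdot f .$$

**Lemma 2.1.** *Let $F:[a,b]\to\mathbb R$ and $g\in L^1(a,b)$. Suppose that $\limsup_{t\downarrow s}F(t)\le F(s)$ for all $s<b$. Suppose that the upper left derivative satisfies $D^-F<\infty$ on $(a,b]$ and $D^-F\le g$ a.e. Then $F(t)-\int_a^tg$ is nonincreasing. In particular this holds if $\overline DF<\infty$ everywhere and $\overline DF\le g$ a.e.*

*Proof.* Take $g$ real-valued, and then set $g=+\infty$ on the exceptional null set. The Vitali–Carathéodory theorem gives a lower semicontinuous $G\ge g$ with $\int G\le\int g+\varepsilon$. Then $F_\varepsilon(t)=F(t)-\int_a^tG-\varepsilon t$ satisfies $D^-F_\varepsilon<0$ on $(a,b]$.

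Suppose $F_\varepsilon(t)<c<F_\varepsilon(t')$ with $t<t'$, and let $s=\inf\{\tau>t:F_\varepsilon(\tau)\ge c\}$. Semicontinuity from the right gives $F_\varepsilon(s)\ge c$. Hence $s>t$ and $D^-F_\varepsilon(s)\ge0$, a contradiction. So $F_\varepsilon$ is nonincreasing. Let $\varepsilon\to0$. ∎

Call $(\mu_t)$ *tame* if for every test function $\phi$ there is $g\in L^1(I)$ such that $\mu_t(\phi)-\int^tg$ is nonincreasing. Condition (B5) implies tameness, and tameness implies (M). Using a countable dense family of test functions, one sees that a tame family has one-sided weak limits
$$\mu_{s+}\le\mu_s\le\mu_{s-}$$
and is weakly continuous off a countable set. The next lemma is a one-sided form of the argument in [La, §4].

**Lemma 2.2.** *Let $(\mu_t)$ be tame and $s\in I$.*

*(a) Suppose $t_i\downarrow s$ and the quotients $(\mu_{t_i}(\phi)-\mu_s(\phi))/(t_i-s)$ are bounded below. Then $\mu_{s+}=\mu_s$ on $\Omega_\phi$. The same holds for $t_i\uparrow s$ and $\mu_{s-}$.*

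*(b) If the inequality in (B1) holds at $s$ for all test functions, then the inequality in (B2) holds at $s$ for all time-dependent test functions on any interval containing $s$.*

*Proof.* (a) The hypothesis gives $\mu_{s+}(\phi)\ge\mu_s(\phi)$, respectively $\mu_{s-}(\phi)\le\mu_s(\phi)$. The measures are ordered in the opposite way, so they agree on $\Omega_\phi$.

(b) We may assume that the upper derivative exceeds $-\infty$ and is attained along a monotone sequence $t_i\to s$. By (M),
$$\frac{\mu_{t_i}(\phi_{t_i})-\mu_s(\phi_s)}{t_i-s}=\frac{\mu_{t_i}(\phi_s)-\mu_s(\phi_s)}{t_i-s}+\mu_{t_i}(\dot\phi_s)+o(1),$$
so (a) applies to $\phi_s$. If $t_i\downarrow s$, the nonnegative measure $\mu_s-\mu_{s+}$ is carried by $\{\phi_s=0\}$, and there $\dot\phi_s\ge0$. If $t_i\uparrow s$, the nonnegative measure $\mu_{s-}-\mu_s$ is carried by that set, and there $\dot\phi_s\le0$. In both cases $\lim\mu_{t_i}(\dot\phi_s)\le\mu_s(\dot\phi_s)$. ∎

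**Lemma 2.3.** *Let $(\mu_t)$ be tame. Suppose that for each test function $\chi$ we have $\mathscr B(\mu_t,\chi,u_t)>-\infty$ for a.e. $t$. Then every $\beta_\phi$ is measurable.*

*Proof.* Exhaust $U$ by compact sets. We obtain a Borel set of times, of full measure, on which $t\mapsto\mu_t$ is weakly continuous, $\mu_t$ is integral (respectively rectifiable), and $H_t,u_t\in L^2_{\rm loc}(\mu_t)$. On this set $(\mu_t)$ is a Borel kernel.

Wherever the approximate tangent plane exists,
$$S_t(x)=\lim_{j\to\infty}\ n\,\frac{\int_{B_{1/j}(x)}(y-x)\otimes(y-x)\,d\mu_t(y)}{\int_{B_{1/j}(x)}|y-x|^2\,d\mu_t(y)} .$$
So $S_t(x)$ has a jointly Borel version. Then $\int H_t\cdot X\,d\mu_t=-\int\operatorname{div}_{S_t}X\,d\mu_t$ is Borel in $t$ for every $X\in C^1_c$, so $H_t\mu_t$ is a Borel kernel as well. By differentiation of measures,
$$H_t(x)=\lim_j\frac{(H_t\mu_t)(B_{1/j}(x))}{\mu_t(B_{1/j}(x))}$$
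also has a jointly Borel version. Thus $\beta_\phi(t)$ is the $\mu_t$-integral of a jointly Borel function. ∎

## 3. Proof of the positive part of Theorem C

**Step 1: (B1) implies (M).** We use Brakke's barrier, as in [La, §3]. After a translation, let $K=\overline B_{2R}(0)\subset U$, and take $\Lambda,g$ from (L). For $a\in I$ and $t\ge a$ put
$$\psi_t=(4R^2-|x|^2-\Gamma(t-a))_+,\qquad\phi_t=\psi_t^4.$$
Then $|S\nabla\phi|^2/(4\phi)=16\psi^2|Sx|^2$ and $S\cdot\nabla^2\phi=48\psi^2|Sx|^2-8n\psi^3$. Hence
$$Q\le\psi^3(8n+R^2|u|^2+16R|u|)\le C\psi^3\big(1+(|u|-\Lambda)_+^2\big),\qquad C=C(n,R,\Lambda).$$
Choose $\Gamma=C/4$. Since $\dot\phi=-4\Gamma\psi^3$, (2.3) gives
$$\beta_\phi(t)\le C'\int_K(|u_t|-\Lambda)_+^2\,d\mu_t . \tag{3.1}$$

Since $\mathscr B<\infty$, condition (B1) gives, for every test function $\chi$,
$$\limsup_{t\downarrow s}\mu_t(\chi)\le\mu_s(\chi)\le\liminf_{t\uparrow s}\mu_t(\chi).$$
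Let $F(t)=\mu_t(\phi_t)$. As $\phi_t$ decreases in $t$, we get $\limsup_{t\downarrow s}F(t)\le F(s)$. As $\phi_t$ is convex in $t$, for $t<s$ we get
$$\frac{F(s)-F(t)}{s-t}\le\frac{\mu_s(\phi_s)-\mu_t(\phi_s)}{s-t}-4\Gamma\mu_t(\psi_s^3).$$
The function $\psi_s^3$ is a test function, so $D^-F(s)\le\beta_\phi(s)<\infty$. Lemma 2.1 and (3.1) now give $F(t)\le F(a)+C'\|g\|_{L^1}$.

This bounds $\mu_t(B_R)$ for $0\le t-a\le R^2/\Gamma$. Finitely many such intervals and balls give (M).

If $u$ is locally bounded, take $\Lambda=\sup_{I\times K}|u|$. Then $\beta_\phi\le0$ at all times, so (B3) gives $F(t)\le F(a)$. Hence in this case (B3) also implies (M).

**Step 2: (B1) implies (B2) and (B4).** By (M), (L) and (2.2), every $\beta_\phi$ has an a.e. majorant $g_\phi\in L^1$. By Lemma 2.1 the family is tame. Lemma 2.2(b) then gives (B2), on every subinterval.

For $F(t)=\mu_t(\phi_t)$, Lemma 2.1 shows that $F-\int^t g_\phi$ is nonincreasing. Hence $F'$ exists a.e., is integrable, and satisfies
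$$F(b)-F(a)\le\int_a^bF'\,dt,\qquad F'\le\beta_\phi\le g_\phi\quad\text{a.e.}$$
In particular Lemma 2.3 applies, so $\beta_\phi$ is measurable. This proves (B4).

**Step 3: (B5) implies (B4).** The family is tame. Fix $K$ and a test function $\chi$ equal to $1$ near $K$. By (2.2), (B5) and (L), the function $\int\chi(1+|H_t|^2+|u_t|^2)\,d\mu_t$ has an integrable majorant. So for a.e. $t$, and all test functions $\psi$ supported in $K$, we have $\mathscr B(\mu_t,\psi,u_t)=L_t\psi$, where $L_t$ is linear and
$$|L_t\psi|\le G(t)\|\psi\|_{C^1},\qquad G\in L^1(I). \tag{3.2}$$

Let $\phi$ be time-dependent and supported in $K$. For a partition $a=a_0<\dots<a_l=b$, (B5) gives
$$\mu_b(\phi_b)-\mu_a(\phi_a)\le\sum_j\int_{a_j}^{a_{j+1}}\big(L_t\phi_{a_j}+\mu_{a_{j+1}}(\dot\phi_t)\big)\,dt .$$
As the mesh tends to zero, the integrand converges a.e. to $\beta_\phi$ and is dominated by $C(G+1)$. This proves (B4).

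**Step 4: (B5) implies (B2) at almost every time.** Take a countable $C^1$-dense family of test functions $\psi$ supported in $K$. Almost every $s$ is a Lebesgue point of $G$ and of all the functions $t\mapsto L_t\psi$. By (3.2), such an $s$ is a Lebesgue point of $t\mapsto L_t\psi$ for every test function supported in $K$. So (B5) gives the inequality in (B1) at $s$. Now exhaust $U$ by compact sets and apply Lemma 2.2(b).

The implications (B2)⇒(B1) and (B4)⇒(B5) are trivial. ∎

## 4. A trace inequality without density bounds

From here on, $\phi$-regular measures are integral unless we say otherwise. The usual trace inequalities assume a bound on $\sup r^{-n}\mu(B_r(x))$. For $n\ge3$ the $L^2$ norm of $H$ does not control this quantity. It does control the density ratios off a small set, and that is enough.

**Theorem 4.1.** *There is $C_0=C_0(d)$ such that, for every test function $\phi$ supported in $K$, every $\phi$-regular $\mu$ and every Borel field $f$,*
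$$\int\phi|f|^2d\mu\le C_0\,\|f\|_{m,K}^2\,(W+N).$$

*Proof.* By homogeneity assume $\|\phi\|_{C^2}=1$. Put $\mathcal E=W+N$ and $\nu=\phi\mu$. By Section 2, $\nu$ has mean curvature $h=H+S\nabla\phi/\phi$ in $\mathbb R^d$, and
$$\nu(\mathbb R^d)\le\mathcal E,\qquad\int|h|^2d\nu\le4\mathcal E .$$

**Step 1.** With $l=\min\{n,2\}$, we claim that
$$\nu(B_r(x))\le C\mathcal E\,r^l\qquad\text{for all }x\text{ and }r>0. \tag{4.1}$$
Take $x=0$, $\varrho=(r^2+|y|^2)^{1/2}$ and $X(y)=\varrho^{-l}y$. Then
$$\operatorname{div}_SX=(n-l)\varrho^{-l}+l\,(r^2+|S^\perp y|^2)\,\varrho^{-l-2}.$$
Since $\nu$ has compact support, $X$ may be used in its first variation.

If $n=1$, we get $r^2\int\varrho^{-3}d\nu\le\int|h|\,d\nu\le2\mathcal E$, which gives (4.1). This is the kind of estimate used in [LT].

If $n\ge3$, we get $\int\varrho^{-2}d\nu\le\int|h|\varrho^{-1}d\nu$. So $\int\varrho^{-2}d\nu\le4\mathcal E$, which again gives (4.1).

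If $n=2$, we localize Simon's argument [Si2]. By (2.1), $\sqrt\phi$ is $1$-Lipschitz. Let $\delta=\sqrt{\phi(0)}/2$. If $r\ge\delta/2$, then $\phi\le25r^2$ on $B_r$, and (4.1) follows.

So let $r<\delta/2$. On $B_\delta$ we have $\delta^2\le\phi\le9\delta^2$. Choose $\chi\in C^1_c(B_\delta;[0,1])$ with $\chi=1$ on $B_{\delta/2}$ and $|\nabla\chi|\le4/\delta$. Test the first variation of $\mu$ with $\chi^2X$. Since $H\perp S$ a.e. [Br, 5.8],
$$2\int\chi^2\,\frac{r^2+|S^\perp y|^2}{\varrho^4}\,d\mu\le\int\chi^2\,\frac{|H|\,|S^\perp y|}{\varrho^2}\,d\mu+\frac{16}{\delta^2}\,\mu(B_\delta).$$
Young's inequality absorbs the term containing $S^\perp y$, and we obtain
$$r^{-2}\mu(B_r)\le C\int_{B_\delta}(|H|^2+\delta^{-2})\,d\mu\le C\delta^{-2}\mathcal E.$$
Multiplying by $9\delta^2$ proves (4.1).

**Step 2: the case $n\le2$.** Here (4.1) gives $\nu(A)\le C\mathcal E\,\mathcal H^n_\infty(A)$ for all Borel sets $A$. The layer cake formula finishes the proof.

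**Step 3: the case $n\ge3$.** For $x\in\operatorname{spt}\nu$ let
$$\lambda(x)=\sup_{r>0}\frac1{\nu(B_r(x))}\int_{B_r(x)}|h|\,d\nu .$$
The centred maximal operator of any Radon measure is bounded on $L^2$, with a constant depending only on $d$ [Ma, 2.19]. So $\int\lambda^2d\nu\le C\mathcal E$.

Let $\tau>0$ and $\lambda(x)\le\tau$. The monotonicity formula [Si1, §17] gives, in the sense of distributions,
$$\frac d{dr}\big(r^{-n}\nu(B_r(x))\big)\ge-r^{-n}\int_{B_r(x)}|h|\,d\nu\ge-\tau r^{-n}\nu(B_r(x)).$$
Thus $e^{\tau r}r^{-n}\nu(B_r(x))$ is nondecreasing. For $r\le1/\tau$, compare with the radius $1/\tau$ and use (4.1) there. For $r\ge1/\tau$, use (4.1) directly. In both cases
$$\nu(B_r(x))\le C\mathcal E\,\tau^{n-2}r^n .$$

A ball that meets $\{\lambda\le\tau\}$ lies in a ball of twice the radius centred in that set. Therefore $\nu(A\cap\{\lambda\le\tau\})\le C\mathcal E\tau^{n-2}\mathcal H^n_\infty(A)$ for all Borel sets $A$. In particular
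$$\nu(\{|f|>\tau\})\le\nu(\{\lambda>\tau\})+C\mathcal E\,\tau^{n-2}\,\mathcal H^n_\infty(K\cap\{|f|>\tau\}).$$
Multiply by $2\tau$ and integrate in $\tau$:
$$\int|f|^2d\nu\le C\mathcal E\,(1+\|f\|_{n,K}^n).$$
Apply this to $f/c$ and let $c\downarrow\|f\|_{n,K}$. ∎

We record a consequence. Suppose that $v$ is a Borel field with
$$|v|\le L\ \text{ on }K,\qquad 24C_0\|f-v\|_{m,K}^2\le1. \tag{4.2}$$
Theorem 4.1 and (2.2) then give, for every $\phi$ supported in $K$ and every $\phi$-regular $\mu$,
$$\int\phi|f|^2d\mu\le\tfrac1{12}W+(1+2L^2)N,\qquad\mathscr B(\mu,\phi,f)\le-\tfrac12W+(8+6L^2)N. \tag{4.3}$$

## 5. Semicontinuity and the positive parts of Theorems A and D

We use the elementary inequalities
$$\|f+g\|_{q,K}\le2\|f\|_{q,K}+2\|g\|_{q,K},\qquad\|f\|_{q,K}\le C_K\sup_K|f|.$$

**Proposition 5.1.** *Let $\phi$ be a test function supported in $K$. Let $\mu_i\to\mu$ weakly in $\Omega_\phi$, with $\sup_i\mu_i(\Omega_\phi)<\infty$. Suppose that $\|f_i-f\|_{m,K}\to0$ and that $f$ is a $\|\cdot\|_{m,K}$-limit of continuous fields. Then*
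$$\limsup_i\mathscr B(\mu_i,\phi,f_i)\le\mathscr B(\mu,\phi,f).$$
*The same holds for $\mathscr B^{\mathbb R}$ if $\mu$ is rectifiable, $f$ is continuous, and $f_i\to f$ uniformly on $K$.*

*Proof.* We may pass to a subsequence along which the $\limsup$ is attained and the terms are bounded below. Write $W_i,N_i$ for the quantities associated with $\mu_i$.

**Compactness.** A single continuous $v$ satisfies (4.2) for $f$ and for all $f_i$ with $i$ large. So the $W_i$ are bounded, by (4.3). By Allard's compactness theorem [Al, 6.4], a subsequence of the varifolds converges in $\Omega_\phi$ to an integral varifold $V$ with weight $\mu$. For $X\in C^1_c(\Omega_\phi;\mathbb R^d)$,
$$|\delta V(X)|^2\le\sup_iW_i\int\phi^{-1}|X|^2d\mu .$$
So $\mu$ is $\phi$-regular, and $\int\phi|f|^2d\mu<\infty$ by (4.3).

**Reduction to a continuous field.** For continuous $v$, Cauchy–Schwarz and Theorem 4.1 give
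$$|\mathscr B(\mu_i,\phi,f_i)-\mathscr B(\mu_i,\phi,v)|\le\int(|\nabla\phi|+\phi|H_i|)\,|f_i-v|\,d\mu_i\le C(W_i+N_i)\|f_i-v\|_{m,K}.$$
The same holds for $\mu$ and $f$. So we may assume that $f_i=f$ is continuous. Then $Y$ and $Q$ in (2.3) are continuous functions of $(x,S)$ for $x\in\Omega_\phi$, and $Q$ is bounded.

**The square term.** For $X\in C^1_c(\Omega_\phi;\mathbb R^d)$, varifold convergence gives
$$\int\phi|H_i+Y|^2d\mu_i\ge\int\phi\big(2(H_i+Y)\cdot X-|X|^2\big)d\mu_i\longrightarrow\int\phi\big(2(H+Y)\cdot X-|X|^2\big)d\mu .$$
Taking the supremum over $X$ yields
$$\liminf_i\int\phi|H_i+Y|^2d\mu_i\ge\int\phi|H+Y|^2d\mu.$$

**The term $Q$.** Mass may accumulate at $\partial\Omega_\phi$. As in [LW], where the idea is credited to Menne, we use the sign of $\nabla^2\phi$ there.

Given $\eta>0$, choose $\rho>0$ such that $\nabla^2\phi$ varies by at most $\eta$ over distances at most $\rho$. Let $0<\phi(x)\le\eta\rho^2/2$ and $|e|=1$. By Taylor's formula at $x$,
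$$\phi+\sigma\,\partial_e\phi+\tfrac12\sigma^2(\partial_e^2\phi+\eta)\ge0\qquad\text{for }|\sigma|\le\rho .$$
Taking $\sigma=\pm\rho$ gives $|\partial_e\phi|\le\frac\rho2(\partial_e^2\phi+2\eta)$. Hence $\phi+\sigma\partial_e\phi+\frac12\sigma^2(\partial_e^2\phi+2\eta)\ge0$ for all real $\sigma$, and so
$$(\partial_e\phi)^2\le2\phi\,(\partial_e^2\phi+2\eta).$$
Summing over an orthonormal basis of $S$ shows that the first two terms of $Q$ add up to at most $2n\eta$. The other two terms are $O(\sqrt\phi)$.

Thus $Q\le\varepsilon_j$ on $\{0<\phi\le2/j\}$, with $\varepsilon_j\downarrow0$. Consequently
$$\limsup_i\int_{\Omega_\phi}Q\,d\mu_i\le\int\zeta(j\phi)\,Q\,d\mu+\varepsilon_j\sup_i\mu_i(\Omega_\phi).$$
Letting $j\to\infty$ and using (2.3) proves the first assertion.

For $\mathscr B^{\mathbb R}$, replace Theorem 4.1 by the trivial bound $\int\phi|f|^2d\mu\le N\sup_K|f|^2$. A subsequential limit varifold has locally bounded first variation in $\Omega_\phi$, and its weight $\mu$ has positive density a.e. It is therefore rectifiable [Al, 5.5]. The rest of the proof is unchanged. ∎

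**Proof of statements 1 and 2 of Theorem A.** Statement 2 follows from tameness and Step 1 of Section 3.

Assume (M). By the definition of $\mathcal C_m$, for each $K$ the estimates (4.3) hold for $f=u_t$, with $L$ independent of $t$. Hence every $\beta_\phi$ is bounded above, so (B3)⇔(B4). Each of the five conditions therefore implies (B1) or (B5).

In either case $t\mapsto\mathscr B(\mu_t,\phi,u_t)$ has an integrable a.e. minorant. Under (B5) this is the function itself. Under (B1) it is the a.e. derivative of $\mu_t(\phi)$, which is integrable by Lemma 2.1. By (4.3), $\int\phi|u_t|^2d\mu_t$ then has an integrable majorant. So (L) holds and Theorem C applies.

It remains to prove (B5)⇒(B1). Suppose that $\ell=\overline D\mu_t(\phi)|_{t=s}>-\infty$, and that $\ell$ is attained along a monotone sequence $t_i\to s$. By (B5) there is $\tau_i$ strictly between $s$ and $t_i$ with
$$\frac{\mu_{t_i}(\phi)-\mu_s(\phi)}{t_i-s}\le\mathscr B(\mu_{\tau_i},\phi,u_{\tau_i}).$$
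By Lemma 2.2(a), $\mu_{\tau_i}\to\mu_s$ weakly in $\Omega_\phi$. By the definition of $\mathcal C_m$, $\|u_{\tau_i}-u_s\|_{m,K}\to0$. Proposition 5.1 gives $\ell\le\mathscr B(\mu_s,\phi,u_s)$. ∎

The last paragraph, with the second assertion of Proposition 5.1 and Lemma 2.2(b), also proves the positive part of Theorem D.

## 6. Sufficiency in Theorem B

The following embedding is classical potential theory; see [AH]. We include a proof, based on Maz'ya's truncation argument.

**Lemma 6.1.** *Let $k<p<d$ and $q_p=np/(d-p)$. Then $\|f\|_{q_p}\le C\|\nabla f\|_{L^p}$ for all $f\in W^{1,p}(\mathbb R^d)$.*

*Proof.* The non-Lebesgue points of $f$ form an $\mathcal H^n$-null set, because $n>d-p$ [EG, §§4.7–4.8]. We ignore them.

Let $g\in W^{1,p}(\mathbb R^d)$, $\sigma=|\nabla g|^pdx$ and $a=\sigma(\mathbb R^d)>0$. At a Lebesgue point $x$, telescoping and Poincaré's inequality give
$$|g(x)|\le C\sum_{j\in\mathbb Z}2^{j(1-d/p)}\,\sigma(B_{2^j}(x))^{1/p}.$$
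Suppose that $\sigma(B_r(x))\le a(r/R)^n$ for all $r$. Since $k<p<d$, the right side is then at most $Ca^{1/p}R^{1-d/p}$. This is less than $1$ for $R=(C'a)^{1/(d-p)}$ with $C'$ large.

So every Lebesgue point with $g(x)\ge1$ is the centre of a ball with $r^n<R^n\sigma(B_r(x))/a$. Vitali's covering lemma yields
$$\mathcal H^n_\infty(\{g\ge1\})\le5^nR^n=Ca^{n/(d-p)}.$$

Apply this to $g=\min\{(2^{-j}|f|-1)_+,1\}$. With $a_j=\int_{\{2^j<|f|<2^{j+1}\}}|\nabla f|^p$, we get
$$2^{jq_p}\,\mathcal H^n_\infty(\{|f|\ge2^{j+1}\})\le Ca_j^{n/(d-p)}.$$
Sum over $j\in\mathbb Z$ and use $n/(d-p)>1$. ∎

Let $u\in C(I;W^{1,p}_{\rm loc})$ with $p>k$. If $p\ge d$, lower $p$ to a value just below $d$. Let $\chi\in C_c^\infty(U)$ equal $1$ near $K$. The spatial mollifications $v^\varepsilon$ of $\chi u$ are continuous, and they converge to $\chi u$ in $W^{1,p}$ uniformly in $t$. By Lemma 6.1,
$$\sup_t\|u_t-v_t^\varepsilon\|_{q_p,K}\to0 .$$

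If $q_p\ge m$, then $\|f\|_{m,K}\le C_K\|f\|_{q_p,K}$, because $\mathcal H^n_\infty(K)<\infty$. So $u\in\mathcal C_m$.

For $n\ge2$, the condition $q_p\ge m$ reads $p\ge d/2$. For $n=1$ it reads $p\ge2d/3$. This is $p\ge4/3$ when $d=2$, and it follows from $p>k=d-1$ when $d\ge3$. So the conditions of Theorem B give $u\in\mathcal C_m$.

If $q_p<m$ but $u$ is locally bounded, then the inequality
$$\|f\|_{m,K}^m\le C\,(\sup_K|f|)^{m-q_p}\,\|f\|_{q_p,K}^{q_p}$$
again gives $u\in\mathcal C_m$. In both cases Theorem A applies. ∎

## 7. Counterexamples

Each family below satisfies (B5), and hence (M), but not (B1). We use the fact that a smooth motion with normal velocity $H+S^\perp u$ satisfies $\frac d{dt}\mu_t(\phi)=\mathscr B(\mu_t,\phi,u_t)$.

### 7.1. Moving planes

Let $y:I\to\mathbb R$ be Lipschitz, and let $\mu_t$ be the area measure of $(\mathbb R^n\times\{0\})+y(t)e_d$. Then (B5) holds if, for a.e. $t$, we have $u_t=y'(t)e_d$ on this plane.

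Suppose $y$ is not differentiable at $s$. Choose $\phi$ with $c=\int\partial_d\phi\,d\mu_s>0$, and let $\tilde\phi$ be its reflection through the plane $\operatorname{spt}\mu_s$. The upper derivatives of $\mu_t(\phi)$ and $\mu_t(\tilde\phi)$ at $s$ add up to $c(\overline Dy(s)-\underline Dy(s))>0$. The two variations add up to $0$ or $-\infty$, whatever $u_s$ is. So (B1) fails at $s$.

For every null set there is a Lipschitz function that is differentiable at none of its points [Za]. Taking $u=y'(t)e_d$, and $u=0$ where $y'$ does not exist, completes the proof of Theorem C.

Now let $k\ge2$. On $U=\mathbb R^n\times\{z\in\mathbb R^k:|z|<1/2\}$ put
$$u=\alpha(|z|)\,e_d,\qquad\alpha(r)=2+\sin\log\log(1/r).$$
Since $|\nabla u|\le(|z|\log(1/|z|))^{-1}$, we have $u\in W^{1,k}_{\rm loc}$. For $|t|\le1/10$ define $y(t)$ by $t=\int_0^{y}dr/\alpha(|r|)$, so that $y'=\alpha(|y|)$ for $t\neq0$.

For fixed $\sigma\in(0,1)$ we have $\alpha(\sigma y)-\alpha(y)\to0$ as $y\downarrow0$. Hence
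$$\frac ty=\int_0^1\frac{d\sigma}{\alpha(\sigma y)}=\frac1{\alpha(y)}+o(1),$$
which has no limit. So $y$ is not differentiable at $0$, and the equivalence fails for $p\le k$ when $k\ge2$.

### 7.2. Spheres emerging from a point

Let $U=\mathbb R^d$ and $I=[-1,1]$. Let $\Sigma$ be the unit sphere of $\mathbb R^{n+1}\times\{0\}$, and let $G\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ equal $(n+\frac12)x$ on $\Sigma$. For $t\le0$ put $\mu_t=0$ and $u_t=0$. For $t>0$ put
$$u_t(x)=t^{-1/2}G(x/\sqrt t),\qquad\mu_t=\lceil t^{(1-n)/2}\rceil\,\mathcal H^n\llcorner\sqrt t\,\Sigma .$$
The sphere has velocity $x/(2t)=H+u$, and its multiplicity is nonincreasing. Its mass is comparable to $t^{1/2}$, and $|\mathscr B(\mu_t,\phi,u_t)|\le C_\phi t^{-1/2}$. So (B5) holds on $[\varepsilon,1]$ and, letting $\varepsilon\to0$, on $I$. But $\overline D\mu_t(\phi)|_{t=0}=+\infty$ if $\phi(0)>0$.

As $t\downarrow0$,
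$$\|u_t\|_{W^{1,p}}\le Ct^{\frac d{2p}-1},\qquad\|u_t\|_q\le Ct^{\frac n{2q}-\frac12}.$$
So $u\in C(I;W^{1,p})$ for $p<d/2$. Cutting off in time shows that $u\in\mathcal C_q$ for $q<n$.

### 7.3. A curve that gains length too fast

Let $n=1$, $U=\mathbb R^d$, $I=[-1,1]$ and $\frac12<a<\frac34$. Take $0\ne g\in C_c^\infty(\mathbb R)$ with $|g|\le1$. Let $\mu_t$ be the length measure of the graph $x_2=f(x_1,t)$ in $\mathbb R^2\times\{0\}$, where
$$f=t^ag(x_1/\sqrt t)\quad(t>0),\qquad f=0\quad(t\le0).$$
Let $\chi\in C_c^\infty(\mathbb R^d)$ equal $1$ on $\operatorname{spt}g\times[-1,1]\times\{0\}$. Put $u_t=0$ for $t\le0$, and
$$u_t(x)=\Big(\partial_tf-\frac{\partial_1^2f}{1+(\partial_1f)^2}\Big)\chi(x/\sqrt t)\,e_2\qquad(t>0).$$
The graph moves with normal velocity $H+S^\perp u$. Moreover $u_t=t^{a-1}G_t(x/\sqrt t)$, where the $G_t$ are bounded in $C^1$ and supported in a fixed ball.

Since $\int(|H|^2+|u|^2)\,d\mu_t\le Ct^{2a-3/2}$ is integrable, (B5) holds. If $\phi=1$ near $0$, then $\mu_t(\phi)-\mu_0(\phi)\ge ct^{2a-1/2}$ for small $t>0$. So the upper derivative at $0$ is $+\infty$. Finally,
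$$\|u_t\|_q\le Ct^{a-1+\frac1{2q}},\qquad\text{and for }d=2,\quad\|u_t\|_{W^{1,p}}\le Ct^{a-\frac32+\frac1p}.$$
If $q<2$, respectively $p<4/3$, the exponent is positive for $a$ close to $3/4$.

Examples 7.2 and 7.3 prove the last sentence of Theorem A. If $p$ violates the conditions of Theorem B, then $p<d/2$, or $d=2$ and $p<4/3$, or $k\ge2$ and $p\le k$. So Examples 7.1–7.3 complete the proof of Theorem B.

### 7.4. Real multiplicities without drift

We superpose curve shortening flows of Tychonoff type. Only finitely many of them are distinct at each time $t\ne0$, but uncountably many are distinct at $t=0$.

**A sideways Cauchy problem.** For formal series $z=\sum_iz_i(t)x^i/i!$ with $z_i\in C^\infty(\mathbb R)$, put
$$\|z\|_*=\sum_{i,j\ge0}\frac{4^j\sup|z_i^{(j)}|}{(i+2j)!}.$$
The series of finite norm form a Banach algebra, by Leibniz's rule and the inequality $\binom i{i'}\binom j{j'}\le\binom{i+2j}{i'+2j'}$. They define smooth functions on $(-1,1)\times\mathbb R$ that are analytic in $x$. Each derivative is bounded in terms of $\|z\|_*$, locally uniformly in $x$.

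The operator $P=\int_0^x$ satisfies
$$\|Pz\|_*\le\|z\|_*,\qquad\|P^2\partial_tz\|_*\le\tfrac14\|z\|_*.$$
Let $g=g(t)$ satisfy $\|g'\|_*\le\frac18$. Then the map
$$z\mapsto\big(1+(Pz)^2\big)\big(g'+P^2\partial_tz\big)$$
sends the ball $\|z\|_*\le\frac14$ into itself and has Lipschitz constant at most $\frac12$ there. Its fixed point $z$ depends continuously on $g'$. The function $f=g+P^2z$ solves the curve shortening equation
$$f_{xx}=(1+f_x^2)f_t,\qquad f(0,t)=g(t),\quad f_x(0,t)=0 .$$
The equation determines the Taylor coefficients in $x$ recursively. So $f(\cdot,t)$ depends only on the germ of $g$ at $t$.

**The superposition.** Take a Gevrey bump function $\eta$ supported in $[-1,1]$, with $\eta(0)=1$ and $|\eta^{(j)}|\le C^{j+1}(j!)^{3/2}$. The functions $\eta_l(t)=\eta(lt)$ satisfy $\|\eta_l'\|_*<\infty$. Choose $\varepsilon_l>0$ with $\varepsilon_{l+1}\le\varepsilon_l/3$ and $\sum_l\varepsilon_l\|\eta_l'\|_*\le\frac18$.

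For $\omega\in\{0,1\}^{\mathbb N}$ let $f_\omega$ be the solution with data $g_\omega=\sum_l\omega_l\varepsilon_l\eta_l$. Let $\Gamma_\omega(t)\subset U=(-1,1)\times\mathbb R$ be its graph. With $\pi$ the fair coin-tossing measure, define
$$\mu_t=\int\mathcal H^1\llcorner\Gamma_\omega(t)\,d\pi(\omega),\qquad t\in[-1,1].$$
By the uniform derivative bounds, $t\mapsto\mu_t(\phi)$ is Lipschitz.

For $|t|>1/l$, the curve $\Gamma_\omega(t)$ depends only on $\omega_1,\dots,\omega_l$. So $\mu_t$ is a finite combination of smooth flows. At each time, any two of these curves coincide or meet in a countable set, by analyticity. Hence $\frac d{dt}\mu_t(\phi)=\mathscr B^{\mathbb R}(\mu_t,\phi,0)$ for $t\ne0$, and (B5) holds with equality.

The numbers $g_\omega(0)$ are pairwise distinct, so the curves $\Gamma_\omega(0)$ meet pairwise in countable sets. A Borel set of $\sigma$-finite length can therefore meet only countably many of them in positive length. As $\pi$ has no atoms, $\mu_0$ vanishes on every such set. Thus $\mathscr B^{\mathbb R}(\mu_0,\phi,0)=-\infty$ whenever $\mu_0(\phi)>0$, and (B1) fails at $0$.

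A family that satisfies (B1) with $u=0$ is tame. If it agrees a.e. with the continuous family $(\mu_t)$, then it agrees with it at all interior times. So no modification on a null set satisfies (B1). Products with $\mathbb R^{n-1}\times\{0\}$ give the same example for all $n,k$. This completes the proof of Theorem D. ∎

## 8. Proof of Theorem E

We use the existence theorem for regular drifts [LT, Theorem 4.2], which holds in every dimension; see also [Ta, Theorem 2.2]. It gives the following.

> For $u\in C^1_c$ there is a family satisfying (B4), with $\mu_0=\mathcal H^n\llcorner\partial E_0$ and $\sup_{t\in I}\mu_t(\mathbb R^d)<\infty$. There are sets $E_t$ starting from $E_0$, with outer normals $\mathbf n$, such that $|\nabla1_{E_t}|\le\mu_t$ and
> $$\int_{E_b}\xi-\int_{E_a}\xi=\int_a^b\!\!\int\xi\,(H+u)\cdot\mathbf n\,d|\nabla1_{E_t}|\,dt\qquad\text{for }\xi\in C_c^1(\mathbb R^d). \tag{8.1}$$

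Choose $u^j\in C_c^1$ converging to $u$ in the space in (i) or (ii). Let $\mu^j_t$ and $E^j_t$ be the corresponding flows.

**A uniform bound.** We claim that, after passing to a subsequence, there is $g\in L^1(I)$ with the following property. For a.e. $t$, every $f\in\{u_t,u^1_t,u^2_t,\dots\}$, every $\phi$ and every $\phi$-regular $\mu$,
$$\int\phi|f|^2d\mu\le\tfrac1{12}W+g(t)N,\qquad\mathscr B(\mu,\phi,f)\le-\tfrac12W+g(t)N. \tag{8.2}$$

In case (i), we have $q_{d/2}=n=m$. Use Lemma 6.1 and (4.3), with $v=u_t^{j_0}$ for one large $j_0$.

In case (ii), choose the subsequence so that $u^j_t\to u_t$ in $W^{1,p}$ for a.e. $t$ and $\sup_j\|u^j_t\|_{W^{1,p}}^\gamma\in L^1(I)$. With $q=q_p>n$, the definition of the quasinorm gives
$$\|f1_{\{|f|>L\}}\|_n^n\le L^{n-q}\|f\|_q^q .$$
So (4.2) holds with $v=f1_{\{|f|\le L\}}$ and $L=C\|f\|_q^{q/(q-n)}$. Since $2q/(q-n)=\gamma$, Lemma 6.1 and (4.3) give (8.2).

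**A priori estimates.** Use (8.2) in (B5), and let $\phi\uparrow1$ with $\|\phi\|_{C^2}\le1$. This gives
$$\mu^j_t(\mathbb R^d)+\frac12\int_0^t\!\!\int|H|^2d\mu^j_s\,ds\le\mu_0(\mathbb R^d)+\int_0^tg(s)\,\mu_s^j(\mathbb R^d)\,ds .$$
Gronwall's lemma and (8.2) bound $\sup_t\mu^j_t(\mathbb R^d)$ and $\iint(|H|^2+|u^j|^2)\,d\mu_t^j\,dt$ independently of $j$. Then (8.1) and Cauchy–Schwarz give $|E^j_b\triangle E^j_a|\le C(b-a)^{1/2}$.

**The limit.** The functions $\mu^j_t(\phi)-C\|\phi\|_{C^2}\int_0^tg$ are nonincreasing. By Helly's theorem, a subsequence satisfies $\mu^j_t\to\mu_t$ for every $t$, and the limit family is tame.

By BV compactness and the Arzelà–Ascoli theorem, we may also assume that $E^j_t\to E_t$ in $L^1_{\rm loc}$ for every $t$. The stated properties of $E_t$ follow by lower semicontinuity.

Fatou's lemma, with the majorant from (8.2), gives
$$\mu_b(\phi)-\mu_a(\phi)\le\int_a^b\limsup_j\mathscr B(\mu^j_t,\phi,u^j_t)\,dt .$$
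In particular the integrand is integrable. By Lemma 6.1, Proposition 5.1 and (8.2), for a.e. $t$,
$$\limsup_j\mathscr B(\mu^j_t,\phi,u^j_t)\le\mathscr B(\mu_t,\phi,u_t)\le C\|\phi\|_{C^2}\,g(t).$$
The middle term is measurable by Lemma 2.3, so (B5) holds. Now (8.2) gives (L), and Theorem C gives (B4). In case (i), Theorem B gives all five conditions. ∎
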